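\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\cm{\mathfrak{m}}\def\one{\mathbf{1}}\def\ep{\epsilon}\def\di{\partial}\def\smin{\setminus}

\title[Singular hyperbolic hypersurfaces]{A local-to-global theorem for definite determinantal representations of singular hyperbolic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M12; Secondary 14P10, 90C22}
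\keywords{hyperbolic polynomials, spectrahedra, generalized Lax conjecture, local determinantal representations}

\begin{document}
\begin{abstract}
The generalized Lax conjecture asks to define the cone of a hyperbolic hypersurface $X\subset\P^n$ by a linear matrix inequality. It holds if $X$ has no real singular points, and it fails in general.

We prove a local-to-global theorem for singular hypersurfaces of any degree and dimension, assuming that no real line of $X$ touches the cone. If $X$ carries a sheaf that has a definite local determinantal representation at each real point, then the cone is spectrahedral. No cohomology of the sheaf is required to vanish, and the singular locus can have any dimension. For isolated singularities the sheaf is not needed: it is enough that each real singular germ has a definite representation.

As applications we obtain the conjecture, under the same assumption on lines, for symmetrizable hyperbolic systems of any order, for hypersurfaces with smooth branches, and for hypersurfaces with simple singularities.
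\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Setup}
Let $f\in\R[x_0,\dots,x_n]$, $n\ge2$, be a square-free form and let $X=\{f=0\}\subset\P^n_\C$. We assume that $f$ is \emph{hyperbolic} with respect to $e\in\R^{n+1}$: $f(e)>0$, and for each real $x$ the polynomial $t\mapsto f(x+te)$ has only real roots. If these roots are simple for $x\notin\R e$, then $f$ is \emph{strictly} hyperbolic. The \emph{hyperbolicity cone} $\Lambda$ is the closure of the connected component of $\{f\neq0\}$ that contains $e$. It is \emph{spectrahedral} if $\Lambda=\{x\mid L(x)\ge0\}$ for a real symmetric matrix $L$ of linear forms. Inequalities between matrices always refer to the semidefinite order.

Let $b\in\R^{n+1}$ represent a real point of $X$. Let $M$ be a real symmetric matrix defined near $b$. Its entries are either forms of one degree, or (rational, convergent or formal) functions on an affine chart, regarded as homogeneous of degree zero. For $x\in\R^{n+1}$ consider the quadratic form
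\[
M'_b(x):\quad v\mapsto v^T\di_xM(b)\,v,\qquad v\in\ker M(b).
\]
We call $M$ \emph{definite at $b$} if $M'_b(e)>0$. This property is preserved by the local equivalence $M\sim g^TMg$. A linear matrix with $L(e)>0$ is definite at every real point. In this paper we go in the opposite direction: we start from local definite matrices, which are not linear, and construct one linear matrix inequality.

We work under the following condition:
\begin{equation}\tag{L}
\text{no real line contained in $X$ passes through a point of }\Lambda\smin\{0\}.
\end{equation}
It holds, for example, if some real hyperplane misses the real locus of $X$. It also holds for strictly hyperbolic forms of degree at least two (Example \ref{Ex.Strict}). It fails if the cone has a proper face of dimension two or more.

\subsection{A brief history}
\begin{itemize}
\item For $n=2$ every hyperbolic form is the determinant of a linear symmetric matrix that is positive at $e$. This was conjectured in \cite{Lax} and follows from \cite{HV}, see \cite{LPR}. For $n>2$ no power of $f$ need be such a determinant, \cite{Branden11}. The \emph{generalized Lax conjecture} states only that $\Lambda$ is spectrahedral.
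\item Kerner and Vinnikov \cite{KV} studied linear representations of singular hypersurfaces through their local representations and kernel sheaves. They showed that decomposability passes from local to global, and they described the sheaves of self-adjoint representations. These sheaves satisfy strong cohomology vanishing conditions: they are Ulrich sheaves. For their positivity see \cite{HK}. Near the end of \cite{KV} the generalized Lax conjecture is recorded as open.
\item Kummer \cite{Kummer17} proved that a strictly hyperbolic form divides a definite determinant. Kummer and Netzer \cite{KN} recently reported a proof that its cone is spectrahedral. This is the closest result to ours.
\item For singular hypersurfaces the conjecture is known in special families. Among them are the elementary symmetric polynomials \cite{Branden14}, the derivatives of determinants \cite{Kummer21}, the cubics in five variables \cite{Netzer} and the mixed determinants \cite{Sra}.
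\item In general the conjecture is false, \cite{OpenAI}. Thus the problem is now to understand which singular hypersurfaces have spectrahedral cones.
\item If auxiliary variables are allowed, then curvature conditions give semidefinite representations. See \cite{NS} for cones with smooth boundary and \cite{Nie} for strictly concave matrix polynomials. We use no auxiliary variables.
\end{itemize}

\subsection{Results and contents of the paper}
\subsubsection{Arbitrary singularities}
Our main result says that, for the generalized Lax conjecture, the local positivity of a sheaf can replace all the cohomological conditions.

\medskip\noindent
{\bf Theorem \ref{Thm.Sheaf}.} {\em Let $X\subset\P^n$ be a hyperbolic hypersurface satisfying {\rm(L)}. Let $\cE$ be a coherent sheaf on $\P^n$, defined over $\R$, with support $X$. Suppose that at each real point $b\in X$ the completed stalk of $\cE$ is the cokernel of a symmetric matrix definite at $b$. Then $\Lambda$ is spectrahedral.}
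\medskip

Nothing is assumed about the sheaf at the non-real points, and the local symmetric structures need not agree with each other. For $X$ without real singular points and $\cE=\cO_X$ one recovers the theorem of \cite{KN}.

\subsubsection{Isolated singularities}
In this case the hypothesis involves only the analytic germs of $X$.

\medskip\noindent
{\bf Theorem \ref{Thm.Isolated}.} {\em Let $X$ satisfy {\rm(L)}. Suppose that each real singular point $b$ is an isolated singularity of $X$, and that there is a symmetric matrix $M_b$ of convergent power series, definite at $b$, whose determinant is a unit times a power of $f$. Then $\Lambda$ is spectrahedral.}

\subsubsection{Applications}
In \S\ref{Sec.Applications} we deduce the generalized Lax conjecture, under (L), for the following hypersurfaces:
\begin{itemize}
\item characteristic hypersurfaces of smoothly symmetrizable systems of any order;
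\item hypersurfaces that are unions of smooth branches at each real point;
\item hypersurfaces whose real singular points are isolated double points of corank at most two, e.g. of types $A_k$, $D_k$, $E_k$.
\end{itemize}
We also get a matrix version of the theorem of \cite{KN}, in which (L) is automatic. Namely, if $G$ is a symmetric matrix of forms and all the forms $v^*Gv$, $v\neq0$, are strictly hyperbolic, then the cone of $\det G$ is spectrahedral (Corollary \ref{Cor.Strict.Matrix}).

\subsubsection{The method}
Both theorems follow from a linearization criterion, Theorem \ref{Thm.Linearization}. Its proof follows the general plan of \cite{KN}. One constructs a nonnegative Hermitian form on a complex variety, depending linearly on $x$. One turns it into a sum of squares by the theorem of Quillen and Catlin--D'Angelo \cite{Quillen}, \cite{CDA}, and takes its Gram matrix. The treatment of the non-real points and the use of the Stone--Weierstrass theorem are also taken from \cite{KN}.

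That proof depends on the smoothness of the real locus: it starts from a B\'ezoutian, and it uses that the form has a non-degenerate zero at each boundary point. For singular hypersurfaces we need three further ingredients.
\begin{itemize}
\item We replace $X$ by a variety of pairs (point, kernel vector). Then positivity has to be checked on one kernel vector at a time. A similar use of a second group of variables appears in \cite{DPS}.
\item We linearize the local matrices by Kergin interpolation, \cite{Kergin}, \cite{Micchelli}. The local matrix itself remains in the formula as a separate term. This gives a bound on the degrees that is uniform near the singular points.
\item We show that hyperbolicity and (L) force \emph{every} definite local representation of $X$ to be strictly concave at the boundary of the cone (Proposition \ref{Prop.Automatic}). At smooth points this is in \cite{NS}.
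\end{itemize}

\subsubsection{What is not proved}
We do not know whether (L) can be removed from the two theorems. (The cone of \cite{OpenAI} violates it.) For non-isolated singularities we do not know whether local representations suffice without a global sheaf. Our conditions are sufficient, and we do not claim that they are necessary. The proof gives no useful bound on the size of the linear matrix.

\section{Preliminaries and notations}
We denote the identity matrix by $\one$ and the conjugate transpose of $v$ by $v^*$. We use three known facts.
\begin{itemize}
\item[(F1)] The cone $\Lambda$ is convex, and $f$ is hyperbolic with respect to each of its interior points. If $\pm l\in\Lambda$, then $f$ is invariant under translations by $l$. See \cite{Garding}.
\item[(F2)] The multiplicity of $X$ at a real point $b$ equals the order of $f(b+te)$ at $t=0$. See \cite{ABG}.
\item[(F3)] For any real vectors $p,q$ there are real symmetric matrices $A,B$ such that $f(te+\alpha p+\beta q)=f(e)\det(t\one+\alpha A+\beta B)$. See \cite{HV}, \cite{LPR}. Note that $A\ge0$ if $p\in\Lambda$.
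\end{itemize}

\subsection{The condition on lines}
Assume (L). Then $\Lambda$ contains no pair $\pm l\ne0$: otherwise, by (F1), $X$ would be a cone with vertex $l$ and would contain real lines through $l$. So we choose coordinates with $x_0>0$ on $\Lambda\smin\{0\}$ and $e_0=1$, and put
\[
C=\Lambda\cap\{x_0=1\}.
\]
This is a compact convex body, $f>0$ in its interior, and $\di C\subset X$. We also regard $C$ as a subset of $\P^n$. Its points are always represented by vectors with $x_0=1$.

\begin{Example}\label{Ex.Strict}
A strictly hyperbolic form of degree at least two satisfies (L). Indeed, suppose a real line in $X$ passes through $a\in\Lambda\smin\{0\}$. On the plane spanned by this line and $e$ write $f=lg$, where $l$ defines the line. As the roots are simple, $g$ has no real zeros on the line. In particular $g(a)\ne0$, so $a$ is an interior point of the cone of $g$. By (F1), $g$ has real zeros on every real line through $a$ in this plane, a contradiction.
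\end{Example}

\begin{Lemma}\label{Lem.Lines}
Assume {\rm(L)}.
\begin{enumerate}
\item If $z\in X$ is not real, then the real span of $\operatorname{Re}z,\operatorname{Im}z$ does not meet $C$.
\item Let $a\in C$ and let $b\in X\smin C$ be real. There is no sequence of real solutions of $f(b+sa+te)=0$ with $0\neq s\to0$ and $t/s\to0$.
\item Let $a\in\di C$ and let $\xi\neq0$ be real, with $\xi_0=0$. There is no sequence of real solutions of $f(a+s\xi+te)=0$ with $0\neq s\to0$ and $t/s^2\to\tau\in(-\infty,0]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf 1.} (As in \cite{KN}.) Otherwise we can rescale $z$ to $b+ia$, with $a\in C$ and $b$ real. By (F1) the polynomial $f(b+ta)$ is a limit of real-rooted polynomials. It has the root $t=i$, so it vanishes identically. This contradicts (L).

{\bf 2.} Apply (F3) to $a,b$, so that $A\ge0$. Take unit vectors $u$ with $(B+sA+t\one)u=0$, and pass to a subsequence with $u\to u_0$. Then $Bu_0=0$, hence $u_0^TAu+(t/s)u_0^Tu=0$. In the limit $u_0^TAu_0=0$, so $Au_0=0$. Thus $f$ vanishes on the span of $a,b$, contrary to (L).

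{\bf 3.} Apply (F3) to $a,\xi$. Take unit vectors $u\to u_0$ with $(A+sB+t\one)u=0$. Then $u_0\in\ker A$. Projecting the equation to $\ker A$ and dividing by $s$ gives $Bu_0\perp\ker A$. The component of $u$ orthogonal to $\ker A$ equals $-sA^+Bu_0+o(s)$, where $A^+$ is the inverse of $A$ on its image. Now multiply the equation by $u_0^T$ and divide by $s^2$. In the limit
\[
\tau=(Bu_0)^TA^+(Bu_0).
\]
As $\tau\le0$, we get $Bu_0=0$. So $f$ vanishes on the span of $a,\xi$, contrary to (L).
\end{proof}

\subsection{Local definite matrices}
Let $M$ be a symmetric matrix defined near $b$. Split it into blocks according to $\ker M(b)\oplus(\ker M(b))^\perp$. Its \emph{reduction} is the Schur complement
\[
\widehat M=M_{00}-M_{01}M_{11}^{-1}M_{10}.
\]
The matrix $M$ is locally equivalent to $\widehat M\oplus M_{11}$. One has $\widehat M(b)=0$ and $\di_x\widehat M(b)=M'_b(x)$. Euler's identity gives $M'_b(b)=0$. If an analytic matrix is definite at $b$, then it is definite at all the nearby real points.

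\begin{Definition}
A symmetric matrix $G$ is \emph{strictly concave} at $a\in\di C$ if $G(a)\ge0$ and, for all real $\xi\ne0$ with $\xi_0=0$ and all real $v\neq0$ in $\ker G(a)$,
\[
\di_\xi\widehat G(a)\,v=0\quad\Longrightarrow\quad v^T\di^2_\xi\widehat G(a)\,v<0.
\]
\end{Definition}
This condition depends only on the $2$-jet of $G$ at $a$.

\begin{Proposition}\label{Prop.Automatic}
Assume {\rm(L)}. Let $M$ be an analytic symmetric matrix, definite at a real point $b\in X$. Suppose all the real zeros of $\det M$ near $b$ lie on $X$.
\begin{enumerate}
\item If $b\notin C$, then $M'_b(x)>0$ for all $x\in C$.
\item If $b\in\di C$ and $M(b)\ge0$, then $M>0$ at the interior points of $C$ near $b$, and $M$ is strictly concave at $b$.
\end{enumerate}
\end{Proposition}
\begin{proof}
{\bf 1.} Otherwise, moving from $e$ along a segment, we find $a\in C$ such that $M'_b(a)$ is positive semidefinite and degenerate. Fix $\eta>0$. For small $s>0$ the matrix
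\[
\widehat M(b+sa\pm\eta se)=s\big(M'_b(a)\pm\eta M'_b(e)\big)+O(s^2)
\]
is positive definite for the sign $+$, and has a negative eigenvalue for the sign $-$. Hence $b+sa+te\in X$ for some $|t|<\eta s$. As $\eta$ is arbitrary, this contradicts part 2 of Lemma \ref{Lem.Lines}.

{\bf 2.} For small $t>0$ the matrix $M(b+t(e-b))$ is positive definite. The interior points of $C$ in a small ball around $b$ form a connected set on which $\det M\neq0$. So $M>0$ there.

Fix $\xi$ and put $A=\di_\xi\widehat M(b)$, $B=\frac12\di^2_\xi\widehat M(b)$, $P=\di_e\widehat M(b)>0$. Then
\[
\widehat M(b+s\xi+\tau s^2e)=sA+s^2(B+\tau P)+O(s^3).
\]
Suppose the form $B+\tau P$ is non-degenerate on $\ker A$; this excludes finitely many $\tau$. Then, for small $s>0$, the number of positive eigenvalues of the displayed matrix is that of $A$ plus that of $(B+\tau P)|_{\ker A}$. The last form is negative definite for $\tau=-T$, with $T$ large. If $B|_{\ker A}$ is not negative definite, this form has a positive eigenvalue for every $\tau=\eta>0$. Thus for small $s$ we get $b+s\xi+\tau s^2e\in X$ with some $\tau\in[-T,\eta]$. Letting $\eta\to0$ contradicts part 3 of Lemma \ref{Lem.Lines}.
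\end{proof}

\subsection{Hermitian sums of squares}\label{Sec.Hermitian}
Let $Y\subset\P^r_\C$ be an irreducible closed subvariety. We represent its points by unit vectors $\zeta$. Let $R_N$ be the space of restrictions to $Y$ of the complex forms of degree $N$. Let $\cF_N$ be the span of the functions $\bar pq$ on $Y$, with $p,q\in R_N$. As $|\zeta|^2=1$, we have $\cF_N\subset\cF_{N+1}$, and $\cF=\bigcup\cF_N$ is an algebra.

Fix a basis $\{p_i\}$ of $R_N$. An element $\sum c_{ij}\bar p_ip_j\in\cF_N$ determines its \emph{Gram matrix} $(c_{ij})$ uniquely. Indeed, suppose the function is zero. Its Taylor expansion at a smooth point of the cone over $Y$ gives $\sum c_{ij}\overline{p_i(\eta)}p_j(\zeta)=0$ for all nearby points $\eta,\zeta$ of the cone. By irreducibility the $p_i$ are linearly independent there, so $c_{ij}=0$.

Thus real-valued functions have Hermitian Gram matrices. The Gram matrix is positive semidefinite iff the function is a sum of squares $|p|^2$ with $p\in R_N$. Such a function is also a sum of squares of elements of $R_{N+1}$.

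We need a uniform version of the theorem of \cite{Quillen}, \cite{CDA}. We include the short proof.

\begin{Lemma}\label{Lem.Quillen}
Consider a bounded set of Hermitian $k\times k$ matrices $H$ with entries in $\cF_m$, all satisfying $H\ge\ep\one$ on $Y$ for a fixed $\ep>0$. Then there is $N$ such that each of them equals $F^*F$, for some rectangular matrix $F$ with entries in $R_N$.
\end{Lemma}
\begin{proof}
Increase $m$ so that $Y$ is cut out by forms $q_j$ of degree $m$. Lift a basis of $R_m$ to forms, and thereby extend the matrices $H$ to $\P^r$. Add $\lambda\sum|q_j|^2\one$. By compactness, one large $\lambda$ makes all the matrices $\ge\frac\ep2\one$ on $\P^r$. So we can assume $Y=\P^r$.

Write $H_{ab}=\sum H_{ab,\alpha\beta}\bar\zeta^\alpha\zeta^\beta$, with $|\alpha|=|\beta|=m$. Equip polynomials with the inner product of the Gaussian probability measure $d\mu=\pi^{-r-1}e^{-|\zeta|^2}d\zeta$. Then $\di_i$ is adjoint to $\zeta_i$. On $k$-tuples $p$ of forms of degree $N$ consider the self-adjoint operators
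\[
(Tp)_b=\sum H_{ab,\alpha\beta}\,\zeta^\beta\di^\alpha p_a,\qquad
(T'p)_b=\sum H_{ab,\alpha\beta}\,\di^\alpha(\zeta^\beta p_a).
\]
One has
\[
\langle T'p,p\rangle=\int\sum H_{ab}\,p_a\bar p_b\,d\mu\ \ge\ \ep\int|\zeta|^{2m}|p|^2d\mu\ \ge\ \ep N^m\|p\|^2.
\]
The difference $T'-T$ is a combination, with bounded coefficients, of operators $\zeta^{\beta}\di^{\alpha}$ with $|\alpha|=|\beta|<m$. Each of these has norm at most $N^{m-1}$. Hence $T\ge0$ for large $N$, uniformly in $H$. Write $T=\sum_j\langle\cdot,F_j\rangle F_j$. Apply this to the tuple whose only non-zero entry is $(\bar\eta\cdot\zeta)^N/N!$, in the place $a$, and then put $\eta=\zeta$. As this entry is the reproducing kernel, we get
\[
|\zeta|^{2(N-m)}H_{ab}=(N-m)!\sum_j\overline{F_{j,a}}\,F_{j,b}.\qedhere
\]
\end{proof}

\section{Linearization}
Let $\cM$ be a finite set of real symmetric $D\times D$ matrices, the entries of each being forms of one degree. We call $G\in\cM$ \emph{dominant} at $a\in\di C$ if there is $c>0$ such that
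\[
\pm M(x)\le c\,G(x)\qquad\text{for all }M\in\cM\text{ and all }x\in C\text{ near }a.
\]
Then $G\ge0$ on $C$ near $a$, and $G$ is dominant at the nearby points of $\di C$. Two matrices dominant at $a$ bound each other on $C$ near $a$, up to constants.

\begin{Theorem}\label{Thm.Linearization}
Let $X$ satisfy {\rm(L)}. Suppose that
\begin{enumerate}
\item at each complex point of $X$ the matrices of $\cM$ have a common non-zero kernel vector;
\item for each real $b\in X\smin C$ there is $M\in\cM$ such that the form $M'_b(x)$ is (positive or negative) definite for all $x\in C$;
\item for each $a\in\di C$ there is $G\in\cM$ that is dominant and strictly concave at $a$.
\end{enumerate}
Then $\Lambda$ is spectrahedral.
\end{Theorem}
Here the determinants of the matrices are allowed to have factors other than those of $f$.

\begin{proof}
{\bf Step 1.} The variety of kernel vectors.
Fix an irreducible component $X_1$ of the complex hypersurface $X$. By (1), the matrices of $\cM$ have a common kernel vector over the function field of $X_1$. It defines a rational map $X_1\dashrightarrow\P^{D-1}$. Let $Y\subset\P^n\times\P^{D-1}$ be the closure of its graph. Then $Y$ is irreducible, it projects onto $X_1$, and
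\begin{equation}\label{Eq.Kernel}
M(z)v=0\qquad\text{for all }(z,v)\in Y,\ M\in\cM.
\end{equation}
We take $|z|=|v|=1$ and apply \S\ref{Sec.Hermitian} to the Segre embedding $\zeta=z\otimes v$. So $R_N$ consists of the forms of bidegree $(N,N)$, and the algebra $\cF$ contains all the functions $\bar z_iz_j$ and $\bar v_iv_j$.

For $x\in C$ put
\[
d=d(x,z)=(z_0x_1-z_1,\dots,z_0x_n-z_n)^T,\qquad\text{so that}\qquad z=z_0x-(0,d).
\]
This vector vanishes iff $z=x$ in $\P^n$.

\medskip\noindent
{\bf Step 2.} Admissible families and their positivity.
Let $\sigma$ be a linear map from $\R^{n+1}$ to the real-valued functions of $\cF$. A \emph{presentation} of $\sigma$ is an identity on $Y$,
\begin{equation}\label{Eq.Presentation}
\sigma(x)=v^*E(x)v+d^*H(x)d,\qquad E(x)=\sum_kc_kE_k(x),\qquad x\in C.
\end{equation}
Here the sum is finite, the functions $c_k\in\cF$ are real-valued, and the $E_k$ are continuous real symmetric matrices on $C$. Further, $H$ is a continuous map from $C$ to the Hermitian $n\times n$ matrices over some $\cF_m$.

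The presentation is \emph{bounded at} $a\in\di C$ if $\pm E_k\le cG$ on $C$ near $a$, for some $c$ and all $k$, where $G$ is dominant at $a$. We call $\sigma$ \emph{admissible} if for each $a\in\di C$ it has a presentation bounded at $a$. Admissible families can be added, and multiplied by real-valued functions of $\cF$. By \eqref{Eq.Kernel} and \eqref{Eq.Presentation} they satisfy
\begin{equation}\label{Eq.Vanishing}
\sigma(a)=0\quad\text{at the points of $Y$ over }a\in\di C\cap X_1.
\end{equation}

We say that a presentation is \emph{positive near} $(a,z^0)\in\di C\times X_1$ if it is bounded at $a$ and, for some $\ep>0$,
\begin{equation}\label{Eq.Positive}
E(x)\ge\ep\,G(x),\qquad H(x)\ge\ep\one
\end{equation}
for all $x\in C$ near $a$ and all $(z,v)\in Y$ with $z$ near $z^0$. None of these notions depends on the choice of the dominant matrix $G$. Finally, an admissible family $\sigma$ is \emph{positive at} $(x,z)\in C\times X_1$ in the following two cases:
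\begin{itemize}
\item $z\neq x$, and $\sigma(x)>0$ at all the points of $Y$ over $z$;
\item $z=x$ (so $x\in\di C$), and $\sigma$ has a presentation that is positive near $(x,x)$.
\end{itemize}

Let $\sigma_1,\dots,\sigma_s$ be admissible. Put
\[
\Omega=\Big\{(x,z,t)\in C\times X_1\times\R^s\ \Big|\ \sum t_j\sigma_j\text{ is positive at }(x,z)\Big\}.
\]
This set is convex in $t$. We claim that it is open. At the points with $z\neq x$ this follows from the compactness of $Y$. Let $z=x=a$. A small change of $t$ adds small multiples of bounded presentations, so \eqref{Eq.Positive} persists on a fixed neighbourhood of $(a,a)$. For $(x',z')$ in this neighbourhood with $z'\neq x'$, the family is at least $\ep|d|^2>0$, because $G(x')\ge0$. For $z'=x'$ the same presentation is positive near $(x',x')$. This proves the claim.

\medskip\noindent
{\bf Step 3.} Local solutions.
For each $z^0\in X_1$ we construct an admissible family that is positive on $C\times\{z^0\}$.

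\smallskip\noindent
\emph{Non-real points.} By part 1 of Lemma \ref{Lem.Lines} there is a real linear form $l$ that vanishes at $z^0$ and is positive on $C$. Choose real linear forms $p,q$ such that $\omega(z)=\operatorname{Im}\big(p(\bar z)q(z)\big)$ does not vanish at $z^0$. Let $\Delta(x,y,y')$ be the determinant of the values of $l,p,q$ at $x,y,y'$. Put
\[
\sigma(x)=\tfrac1{2i}\,\omega(z)\,\Delta(x,\bar z,z).
\]
This function is real-valued and linear in $x$. As $\Delta(x,\bar z,z)=\Delta(x,(0,\bar d),(0,d))$, it has a presentation with $E=0$. Over $z^0$ it equals $\omega(z^0)^2l(x)>0$.

\smallskip\noindent
\emph{Interpolation.} Let $M\in\cM$ be of degree $k\ge1$ and let $l$ be a real linear form, positive on $C$. For $x,y,y'$ in the hyperplane $l=1$, the Kergin interpolant of $M$ at $y,y'$ is
\begin{equation}\label{Eq.Kergin}
\begin{aligned}
\cK(x;y,y')&=M(y)+\int_0^1(\di_{x-y}M)\big(y+s(y'-y)\big)\,ds\\
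&=M(x)-\iint(\di_{x-y}\di_{x-y'}M)\big(x+s(y-x)+s'(y'-x)\big)\,ds\,ds'.
\end{aligned}
\end{equation}
The double integral is over the triangle $s,s'\ge0$, $s+s'\le1$. The two expressions agree, as one sees by integrating first in $s'$. By the first expression $\cK$ is affine in $x$. By the second it is symmetric in $y,y'$, so the matrix $\cK(x;\bar y,y)$ is real. Therefore
\[
\sigma_M(x)=l(x)\,|l(z)|^{2k}\ v^*\,\cK\Big(\frac{x}{l(x)};\frac{\bar z}{l(\bar z)},\frac{z}{l(z)}\Big)\,v
\]
is a real-valued function of $\cF$, linear in $x$. The vector $l(z)x-l(x)z=l(x)(0,d)-l(0,d)x$ is linear in $d$. Hence the second line of \eqref{Eq.Kergin} gives a presentation of $\sigma_M$ with
\[
E(x)=|l(z)|^{2k}\,l(x)^{1-k}M(x).
\]
In particular $\sigma_M$ is admissible.

\smallskip\noindent
\emph{Real points $z^0=b\notin C$.} Take $M$ from condition (2) and choose $l$ with $l(b)\neq0$. Over $b$ the function $\sigma_M(x)$ is a non-zero real constant times $v^*\di_xM(b)v$, with $v\in\ker M(b)\otimes\C$. Hence one of $\pm\sigma_M$ is positive on $C\times\{b\}$.

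\smallskip\noindent
\emph{Boundary points $z^0=a\in\di C$.} Take $G$ from condition (3), of degree $k$, and take $l=x_0$. For $1\le i,j\le n$ let $G_i=\di_iG(a)$ and $G_{ij}=\di_i\di_jG(a)$. For $\delta>0$ put $P=(G(a)+\delta\one)^{-1}$ and
\[
Q_{ij}=\tfrac12(G_iPG_j+G_jPG_i)-\tfrac12G_{ij},\qquad S_{ij}=\tfrac12(G_jPG_i-G_iPG_j).
\]
For real unit vectors $\xi$ (with $\xi_0=0$) and $v\in\ker G(a)$, the definition of the reduction gives
\[
\sum\xi_i\xi_j\,v^TQ_{ij}v=\delta^{-1}|\di_\xi\widehat G(a)v|^2-\tfrac12v^T\di^2_\xi\widehat G(a)v+O(\delta).
\]
By strict concavity and compactness this is positive for all such $\xi,v$, once $\delta$ is small. Fix this $\delta$. The matrices $Q_{ij}$ are real and symmetric, and $Q_{ij}=Q_{ji}$. Splitting $v$ into its real and imaginary parts we get:
\begin{equation}\label{Eq.Hessian}
\big(v^*Q_{ij}v\big)_{i,j}>0\qquad\text{for every complex }v\neq0\text{ with }G(a)v=0.
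\end{equation}
Define, for $x\in C$,
\[
\sigma(x)=\sigma_G(x)+|z_0|^{2k-2}\sum_{i,j}\bar d_i\,(v^*S_{ij}v)\,d_j.
\]
The added term is real, because $S_{ij}^T=S_{ji}$. It is affine in $x$, because $S_{ij}=-S_{ji}$. So $\sigma$ extends linearly to $\R^{n+1}$ and is admissible.

We now change its presentation. By \eqref{Eq.Kernel},
\[
z_0^k\,G(x)v=\big(G(z_0x)-G(z)\big)v=\sum_jd_jB_jv,\qquad B_j=\int_0^1(\di_jG)\big(z+s(0,d)\big)\,ds.
\]
Hence $|z_0|^{2k}v^*G(x)PG(x)v=\sum\bar d_i(v^*B_i^*PB_jv)d_j$. Move this term from $E$ to $H$. In the new presentation
\[
E(x)=|z_0|^{2k}\big(G(x)-G(x)PG(x)\big).
\]
As $\|P^{1/2}G(a)P^{1/2}\|<1$, we have $\ep G\le G-GPG\le G$ on $C$ near $a$, for some $\ep>0$. For $x=a$, at the points of $Y$ over $a$, the new matrix $H$ has the entries
\[
|z_0|^{2k-2}\,v^*\big(G_iPG_j+S_{ij}-\tfrac12G_{ij}\big)v=|z_0|^{2k-2}\,v^*Q_{ij}v.
\]
By \eqref{Eq.Hessian} the presentation is positive near $(a,a)$.

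It remains to treat the pairs $(x,a)$ with $x\neq a$. At a point of $Y$ over $a$, the value of $\sigma(x)$ is an affine function of $x\in C$. It vanishes at $a$, and it is positive at the other points of $C$ near $a$. By convexity it is positive on all of $C\smin\{a\}$.

\medskip\noindent
{\bf Step 4.} Gluing.
By Step 3, the openness proved in Step 2, and compactness, there are a finite open cover $X_1=\bigcup U_j$ and admissible families $\sigma_j$ that are positive on $C\times U_j$. Let $\phi=(\phi_j)$ be a continuous partition of unity subordinate to this cover. By convexity the compact set $\{(x,z,\phi(z))\}$ lies in the open set $\Omega$.

The functions $\bar z_iz_j$ separate the points of $\P^n$. By the Stone--Weierstrass theorem there are real-valued polynomials $\rho_j$ in these functions such that $(x,z,\rho(z))\in\Omega$ for all $x\in C$, $z\in X_1$. Put
\[
\sigma=\sum\rho_j\sigma_j.
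\]
This admissible family is positive on all of $C\times X_1$. For $z\ne x$ this is immediate. For $z=x=a$ write $\sigma=\sum\rho_j(a)\sigma_j+\sum(\rho_j-\rho_j(a))\sigma_j$. The first sum has a presentation that is positive near $(a,a)$. The second adds bounded presentations, with coefficients that vanish at $z=a$. So \eqref{Eq.Positive} persists.

\medskip\noindent
{\bf Step 5.} Sums of squares.
We prove that for each $a\in\di C$ there is $N$ such that, for all $x\in C$ near $a$, the function $\sigma(x)$ is a sum of squares of elements of $R_N$. If $a\notin X_1$, then $\sigma(a)>0$ on $Y$ and Lemma \ref{Lem.Quillen} applies directly. Let $a\in X_1$ and let $G$ be dominant at $a$.

For every $z^0\in X_1$ the family $\sigma$ has a presentation that is positive near $(a,z^0)$. For $z^0=a$ this is Step 4. For $z^0\neq a$ start from any presentation $(E,H)$ bounded at $a$. Put $\kappa=|d(a,z^0)|^{-2}$ and $\theta=\kappa|d(x,z)|^2$. Then
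\[
E'=(1-\theta)E+\ep\theta\,G(x),\qquad H'=(1-\theta)H+\kappa\big(\sigma(x)-\ep\,v^*G(x)v\big)\one
\]
is another presentation bounded at $a$. We have $\theta(a,z^0)=1$, and $\sigma(a)>0$ over $z^0$. So for small $\ep>0$ this presentation is positive near $(a,z^0)$.

Cover $X_1$ by finitely many of the resulting neighbourhoods. Combine the corresponding presentations with real-valued weights from $\cF$ that sum to one and are uniformly close to a partition of unity. We get one presentation, bounded at $a$, that satisfies \eqref{Eq.Positive} on the whole of $Y$, for all $x\in C$ near $a$.

As $\pm E_k\le cG$, we can write $E_k=G^{1/2}W_kG^{1/2}$, where $W_k(x)$ is symmetric, vanishes on $\ker G(x)$, and has norm at most $c$. Let $\pi(x)$ be the orthogonal projector onto $\ker G(x)$, and put $W(x)=\sum c_kW_k(x)+\pi(x)$. Then
\[
\sigma(x)=\big(G(x)^{1/2}v\big)^*W(x)\big(G(x)^{1/2}v\big)+d^*H(x)d .
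\]
The matrices $W(x)$ need not be continuous in $x$. But they form a bounded set over some $\cF_m$, and $W(x)\ge\min(\ep,1)\one$ on $Y$. By Lemma \ref{Lem.Quillen} there is $N$, independent of $x$, such that $W(x)=F_1^*F_1$ and $H(x)=F_2^*F_2$, with $F_1,F_2$ over $R_N$. Thus
\[
\sigma(x)=\big|z\otimes F_1G(x)^{1/2}v\big|^2+\big|v\otimes F_2d\big|^2
\]
is a sum of squares of elements of $R_{N+1}$.

\medskip\noindent
{\bf Step 6.} The linear matrix.
As $\di C$ is compact, one $N$ works for all its points. Let $L_1(x)$ be the Gram matrix of $\sigma(x)\in\cF_N$. It is Hermitian and, by uniqueness, linear in $x$. It is positive semidefinite on $\di C$, hence on $\Lambda$.

Let $a\in\di C\cap X_1$ and fix a point of $Y$ over $a$. The value of $\sigma(x)$ at this point is a linear form $\lambda_a(x)$, which is nonnegative whenever $L_1(x)\ge0$. We have $\lambda_a(a)=0$ by \eqref{Eq.Vanishing}, and $\lambda_a(e)>0$ by Step 4.

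Let $L$ be the direct sum of these matrices over all the components of $X$. Then $L\ge0$ on $\Lambda$. If $x\notin\Lambda$, the segment from $e$ to $x$ leaves $\Lambda$ at a nonnegative multiple of some $a\in\di C$. So $\lambda_a(x)<0$, and $L(x)$ is not positive semidefinite. Thus $\Lambda=\{L\ge0\}$. Finally, replace $L=A+iB$ by the real symmetric matrix $\left(\begin{smallmatrix}A&-B\\B&A\end{smallmatrix}\right)$.
\end{proof}

\begin{Remark}
There is a partial converse. Suppose $\Lambda=\{L\ge0\}$ with $L(e)>0$, the form $f$ divides $\det L$, and the hypersurface $\{\det L=0\}$ satisfies (L). Then $\cM=\{L\}$ satisfies the three conditions. This is Proposition \ref{Prop.Automatic}, applied to that hypersurface.
\end{Remark}

\section{From local representations to global ones}
\subsection{Locally definite sheaves}
\begin{Theorem}\label{Thm.Sheaf}
Let $X\subset\P^n$ be a hyperbolic hypersurface satisfying {\rm(L)}. Let $\cE$ be a coherent sheaf on $\P^n$, defined over $\R$, with support $X$. Suppose that at each real point $b\in X$ the completed stalk of $\cE$ is the cokernel of a symmetric matrix definite at $b$. Then $\Lambda$ is spectrahedral.
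\end{Theorem}
\begin{proof}
Choose a presentation $\cO_{\P^n}(-p)^{\oplus r}\stackrel{A^T}{\longrightarrow}\cO_{\P^n}(-q)^{\oplus D}\to\cE\to0$. So $A$ is an $r\times D$ matrix of real forms of one degree, and $\ker A(z)\neq0$ iff $z\in X$.

\medskip\noindent
{\bf Part 1.} Fix a real point $b\in X$ and an affine chart around it. Let $(\cO,\cm)$ be the ring of real rational functions regular at $b$, and let $\widehat\cO$ be its completion. Let $M$ be the given matrix over $\widehat\cO$. Passing to the reduction we can assume $M(b)=0$, so that $M$ is a minimal presentation of the completed stalk. Hence the column module of $A^T$ over $\widehat\cO$ is that of $g(M\oplus\one)$, for some $g\in GL(D,\widehat\cO)$.

Put $\tilde G=g(M\oplus\one)g^T$. This matrix is symmetric and definite at $b$, and $\tilde G(b)\ge0$. It has the same row module as $A$:
\[
\tilde G=\tilde SA,\qquad A=\tilde T\tilde G .
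\]
The condition that $SA$ is symmetric is a system of linear equations on $S$, with coefficients in $\cO$. As $\widehat\cO$ is flat over $\cO$, it has a solution $S$ over $\cO$ with $S\equiv\tilde S\bmod\cm^2$. Then
\[
SA=\big(\one+(S-\tilde S)\tilde T\big)\tilde G .
\]
So $SA$ has the same $1$-jet as $\tilde G$. It has the same row module as $A$ over $\widehat\cO$, and hence over $\cO$, by faithful flatness.

Clear the denominators and homogenize, using factors that are positive at $b$. We obtain a symmetric matrix of forms $G_b$, definite at $b$, such that
\begin{equation}\label{Eq.Same.Rows}
G_b(b)\ge0,\qquad G_b=S_bA,\qquad A=T_bG_b .
\end{equation}
Here $S_b$ is a matrix of forms, and $T_b$ is a matrix of rational functions regular at $b$.

\medskip\noindent
{\bf Part 2.} By \eqref{Eq.Same.Rows}, $\det G_b$ vanishes near $b$ precisely on $X$. Choose a real neighbourhood $U_b$ of $b$ on which $T_b$ is regular and $G_b$ is definite. If $b\notin C$, take it disjoint from $C$. If $b\in\di C$, take it so small that $G_b>0$ at the interior points of $C$ in $U_b$, using Proposition \ref{Prop.Automatic}. Cover the real locus of $X$ by finitely many sets $U_b$, and let $\cM$ be the set of the corresponding matrices $G_b$. We check the conditions of Theorem \ref{Thm.Linearization}.

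Condition (1) holds because each $G_b(z)$ annihilates $\ker A(z)$. Condition (2) is part 1 of Proposition \ref{Prop.Automatic}.

Let $a\in\di C\cap U_b$; then $b\in\di C$ and $G_b(a)\ge0$. By part 2 of that proposition, $G=G_b$ is strictly concave at $a$. By \eqref{Eq.Same.Rows}, every $M\in\cM$ equals $RG$ near $a$, with a continuous matrix $R$. At the interior points of $C$ near $a$, the symmetric matrix
\[
G^{-1/2}MG^{-1/2}=G^{-1/2}RG^{1/2}
\]
has the same eigenvalues as $R$. Hence $\pm M\le\|R\|\,G$ there, and by continuity on all of $C$ near $a$. So $G$ is dominant at $a$, and condition (3) holds.
\end{proof}

\subsection{Isolated singularities}
Local representations given at different singular points have unrelated sizes, and a priori they do not come from any algebraic sheaf. So we construct the set $\cM$ directly. Here we use the freedom to have extra factors in the determinants.

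\begin{Theorem}\label{Thm.Isolated}
Let $X\subset\P^n$ be a hyperbolic hypersurface satisfying {\rm(L)}. Suppose that each real singular point $b$ is an isolated singularity of $X$, and that there is a symmetric matrix $M_b$ of convergent power series, definite at $b$, whose determinant is a unit times a power $f^{m_b}$, $m_b\ge1$. Then $\Lambda$ is spectrahedral.
\end{Theorem}
\begin{proof}
The set $\Sigma$ of real singular points is finite. If it is empty, apply Theorem \ref{Thm.Sheaf} to $\cO_X$, using (F2). Otherwise perturb the form $x_0$ so that it vanishes at no point of $\Sigma$ and does not divide $f$. We work in the chart $x_0=1$. Changing the sign of $M_b$ if necessary, and passing to the reduction, we assume that $M_b$ is definite for this representative of $b$, and that $M_b(b)=0$. Let $(\cO_b,\cm_b)$ be the ring of real convergent series at $b$.

\medskip\noindent
{\bf Step 1.} The local kernel vectors.
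Fix $b\in\Sigma$ and write $M=M_b$, $m=m_b$. We claim that $V=fM^{-1}$ is analytic. Let $b'\in X$ be a smooth real point near $b$. As $M$ is definite at $b'$, the order of $\det M(b'+te)$ at $t=0$ is the corank of $M(b')$. By (F2) this corank equals $m$.

The projection from $e$ presents the complex germ $(X,b)$ as a branched cover, whose fibres over real points are real. Therefore an analytic function that vanishes at the smooth real points of the germ vanishes on the whole germ. Applying this to the minors of $M$, we see that the corank is at least $m$ on $(X,b)$. So the adjoint matrix vanishes to order at least $m-1$ along $X$, and is divisible by $f^{m-1}$. This proves the claim. (In the terminology of \cite{KV}, $M$ is generically maximally generated.)

Let $J_b\subset\cO_b$ be the ideal generated by the entries of $V$. It contains $f$, because $MV=f\one$. Jacobi's formula gives $m\,\di_if\equiv\operatorname{tr}(V\di_iM)\bmod f$, so $J_b$ also contains the partial derivatives of $f$. As the singularities are isolated, there is $r\ge1$ with $\cm_b^r\subset J_b$ for all $b\in\Sigma$.

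\medskip\noindent
{\bf Step 2.} One polynomial kernel vector.
Let $J$ be the ideal of the real polynomials whose germs belong to $J_b$ for all $b\in\Sigma$. It has no complex zeros outside $\Sigma$, and $J\cO_b=J_b$ by the Chinese remainder theorem. Let $w=(w_1,\dots,w_D)^T$ be a list of generators of $J$. We pad it with zeros, so that $D$ is at least the number of entries of each $M_b$.

Write the columns of $V$ one under another, and add zeros to get a vector of length $D$. Two lists of generators of an ideal in a local ring, of the same length, differ by an invertible matrix. So this vector equals $g_bw$ for some $g_b\in GL(D,\cO_b)$. Put
\[
\tilde G_b=g_b^T\big(M_b\oplus\cdots\oplus M_b\oplus\one\big)g_b,
\]
with one copy of $M_b$ for each column of $V$. Then $\tilde G_bw=f\tilde u_b$ for an analytic vector $\tilde u_b$. Moreover, $\tilde G_b(b)\ge0$ and Proposition \ref{Prop.Automatic} applies to $\tilde G_b$.

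The equations $G=G^T$, $Gw=fu$ on the pair $(G,u)$ are linear, with polynomial coefficients. By flatness, each analytic solution is a combination of polynomial solutions with coefficients in $\cO_b$. Approximate these coefficients by polynomials that vanish to high order at the other points of $\Sigma$, and sum over $b$. We get a polynomial solution $(G_0,u_0)$ with
\[
(G_0,u_0)\equiv(\tilde G_b,\tilde u_b)\bmod\cm_b^{2r+5}\qquad\text{for all }b\in\Sigma.
\]
Define
\[
q=\prod_{b\in\Sigma}\Big(\sum_{i=1}^n(x_i-b_i)^2\Big)^2,\qquad F=(f+w^Tw)\one-ww^T,\qquad G=G_0+qF.
\]
Let $\cM$ consist of the homogenizations of the three matrices $G$, $qF$, $qf\one$. Note that $Fw=fw$, and that $G$ has the same $2$-jet at $b$ as $\tilde G_b$.

\medskip\noindent
{\bf Step 3.} We check the conditions of Theorem \ref{Thm.Linearization}.
On a dense subset of $X$ the vector $w$ is a common non-zero kernel vector. The existence of such a vector is a closed condition, so (1) holds.

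At a point of $\Sigma\smin C$ condition (2) holds for $G$, by Proposition \ref{Prop.Automatic} applied to $\tilde G_b$. The homogenization of $q$ is positive at all the real points outside $\Sigma$, including those at infinity. So at a smooth real point of $X\smin C$ condition (2) holds for $qf\one$, by the same proposition applied to $\pm f$.

For (3) we use the following estimate. Let $x\in C\smin\Sigma$ and let $B$ be a symmetric matrix with $Bw=fu$ at $x$. Let $\pi$ be the orthogonal projector onto $w^\perp$, so that $F=f\one+|w|^2\pi$. We have $B=\pi B\pi+B(\one-\pi)+(\one-\pi)B\pi$ and $\|B(\one-\pi)\|=f|u|/|w|$. As $f\ge0$ on $C$, this gives
\begin{equation}\label{Eq.Estimate}
\pm B\le\Big(\frac{\|B\|}{|w|^2}+\frac{2|u|}{|w|}\Big)F .
\end{equation}

Let $a\in\di C\smin\Sigma$. By \eqref{Eq.Estimate} the matrix $qF$ is dominant at $a$. The kernel of $F(a)$ is spanned by $w$. Differentiating $Fw=fw$ gives $w^T\di_eF\,w=|w|^2\di_ef>0$ at $a$. Also $\det F=f(f+w^Tw)^{D-1}$, which vanishes near $a$ only on $X$. So $qF$ is strictly concave at $a$, by Proposition \ref{Prop.Automatic}.

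Let $a\in\di C\cap\Sigma$. The matrix $G$ is strictly concave at $a$, because $\tilde G_a$ is. As $\cm_a^r\subset J_a$, we have $|w(x)|\ge c|x-a|^r$ near $a$, with $c>0$. Apply \eqref{Eq.Estimate} to $B=G_0-\tilde G_a$ and $u=u_0-\tilde u_a$. The coefficient of $F$ is $O(|x-a|^5)$, while $q$ is comparable to $|x-a|^4$. So $\pm B\le\frac12qF$ on $C$ near $a$. As $\tilde G_a\ge0$ there, we get
\[
G=\tilde G_a+B+qF\ \ge\ \tfrac12qF\ \ge\ \tfrac12qf\one\ \ge\ 0 .
\]
Hence $G$ is dominant at $a$.
\end{proof}

\begin{Remark}
The local matrices in Theorem \ref{Thm.Isolated} can be taken self-adjoint instead of real symmetric. Passing to the real matrix of twice the size preserves definiteness and squares the determinant.
\end{Remark}

\section{Applications}\label{Sec.Applications}
\subsection{Hyperbolic systems}
Let $A$ be a square matrix of real forms of one degree, for example the principal symbol of a system of differential equations. Suppose $\det A$ is hyperbolic, and let $f$ be its square-free part. We call $A$ \emph{smoothly symmetrizable} if near each real point $b\in X$ there is an invertible real $C^\infty$ matrix $S$ such that $SA$ is symmetric and definite at $b$. For example, $A=x_0\one+A_1(x_1,\dots,x_n)$, with $e=(1,0,\dots,0)$, has this property if $A_1$ has a positive definite symmetrizer that is smooth on the unit sphere.

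\begin{Corollary}\label{Cor.Symmetrizable}
If $A$ is smoothly symmetrizable and $X$ satisfies {\rm(L)}, then the cone of $\det A$ is spectrahedral.
\end{Corollary}
\begin{proof}
Take the cokernel of $A^T$ as $\cE$. Replace $S$ by its Taylor series at $b$. Then the completed stalk is the cokernel of $A^TS^T=SA$, and Theorem \ref{Thm.Sheaf} applies.
\end{proof}

In the following case no assumption on lines is needed. For $1\times1$ matrices this is the theorem of \cite{KN}.

\begin{Corollary}\label{Cor.Strict.Matrix}
Let $G$ be a real symmetric matrix of forms of degree $k$. Suppose that for every complex vector $v\neq0$ the form $f_v=v^*Gv$ is strictly hyperbolic with respect to $e$. Then $\det G$ is hyperbolic and its cone is spectrahedral.
\end{Corollary}
\begin{proof}
We have $G(e)>0$, so the case $k=1$ is clear. Let $k\ge2$. If $G(z)v=0$, then $f_v(z)=0$. Hence $\det G$ is hyperbolic. For a real point $b\in X$ and a real $v\ne0$ in $\ker G(b)$, the root of $f_v(b+te)$ at $t=0$ is simple. So the form $G'_b(e)$ does not vanish at non-zero vectors, and one of $\pm G$ is definite at $b$.

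It remains to check (L). As $G>0$ in the interior of $\Lambda$, this cone lies in the cone of each $f_v$. Suppose a real line of $X$ passes through a point of $\Lambda\smin\{0\}$. Take a non-real point $z$ of this line and a vector $v\neq0$ with $G(z)v=0$. Then $f_v(z)=0$. But $f_v$ satisfies (L), by Example \ref{Ex.Strict}. This contradicts part 1 of Lemma \ref{Lem.Lines} for $f_v$. Now apply Corollary \ref{Cor.Symmetrizable}.
\end{proof}

\begin{Example}
Let $g$ be strictly hyperbolic and let $B$ be any real symmetric matrix of forms of the same degree. Strict hyperbolicity is an open condition, so the corollary applies to $G=g\one+\ep B$ for small $\ep$. The hypersurface $\{\det G=0\}$ has multiplicity $j$ at each real point where $G$ has corank $j$. In particular, for $D\times D$ matrices, it has multiplicity $D$ at all the real points of $\{g=0,\ B=0\}$.
\end{Example}

\subsection{Smooth branches}
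Hypersurfaces with smooth local branches, and sheaves pushed forward from the normalization, are considered in the last section of \cite{KV}. For such hypersurfaces we get an existence statement.

\begin{Corollary}
Let $X$ satisfy {\rm(L)}. Suppose that at each real point $X$ is a union of smooth analytic branches, possibly tangent to each other. Then $\Lambda$ is spectrahedral.
\end{Corollary}
\begin{proof}
Let $b\in X$ be real. By (F2) each branch is transversal to the direction $e$. So it is the graph of an analytic function, which is real by hyperbolicity. Thus the branches have real equations $f_1,\dots,f_s$ with $\di_ef_i(b)>0$. Let $\nu:\tilde X\to X$ be the normalization and put $\cE=\nu_*\cO_{\tilde X}$. Normalization commutes with completion, so the completed stalk of $\cE$ is the cokernel of $\operatorname{diag}(f_1,\dots,f_s)$. Apply Theorem \ref{Thm.Sheaf}.
\end{proof}

\subsection{Double points}
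Let $b\in X$ be a real point of multiplicity two. Choose local affine coordinates $(t,y)$, with the $t$-axis in the direction of $e$. By (F2) and the Weierstrass preparation theorem,
\[
f=\text{unit}\cdot\big((t-\phi(y))^2-g(y)\big),
\]
and $g\ge0$ by hyperbolicity. We call $g$ the discriminant at $b$. The corank of the singularity is the corank of the Hessian of $g$.

\begin{Corollary}
Let $X$ satisfy {\rm(L)}. Suppose its real singular points are isolated double points, and that each discriminant is a sum of squares of convergent power series. Then $\Lambda$ is spectrahedral. The assumption on the discriminant holds at every double point of corank at most two, in particular at the simple singularities.
\end{Corollary}
\begin{proof}
Let $g=\sum s_j^2$. Take real symmetric traceless matrices $\gamma_j$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\one$. The matrix $M=(t-\phi)\one+\sum s_j\gamma_j$ is definite at $b$, and its determinant is a power of $(t-\phi)^2-g$. So Theorem \ref{Thm.Isolated} applies.

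Suppose the corank is at most two. By the splitting lemma, in suitable analytic coordinates $g$ is a sum of squares of some coordinates, plus a nonnegative germ in at most two other coordinates. A nonnegative analytic germ in two variables is a sum of two squares, \cite{BR}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} M.~F.~Atiyah, R.~Bott, L.~G\aa rding, \emph{Lacunas for hyperbolic differential operators with constant coefficients I}, Acta Math. 124 (1970).
\bibitem{BR} J.~Bochnak, J.-J.~Risler, \emph{Le th\'eor\`eme des z\'eros pour les vari\'et\'es analytiques r\'eelles de dimension 2}, Ann. Sci. \'Ecole Norm. Sup. 8 (1975).
\bibitem{Branden11} P.~Br\"and\'en, \emph{Obstructions to determinantal representability}, Adv. Math. 226 (2011).
\bibitem{Branden14} P.~Br\"and\'en, \emph{Hyperbolicity cones of elementary symmetric polynomials are spectrahedral}, Optim. Lett. 8 (2014).
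\bibitem{CDA} D.~Catlin, J.~D'Angelo, \emph{Positivity conditions for bihomogeneous polynomials}, Math. Res. Lett. 4 (1997).
\bibitem{DPS} A.~Doherty, P.~Parrilo, F.~Spedalieri, \emph{Complete family of separability criteria}, Phys. Rev. A 69 (2004).
\bibitem{Garding} L.~G\aa rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).
\bibitem{HK} C.~Hanselka, M.~Kummer, \emph{Positive Ulrich sheaves}, Canad. J. Math. 76 (2024).
\bibitem{HV} J.~W.~Helton, V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Kergin} P.~Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory 29 (1980).
\bibitem{KV} D.~Kerner, V.~Vinnikov, \emph{Determinantal representations of singular hypersurfaces in $\P^n$}, Adv. Math. 231 (2012).
\bibitem{Kummer17} M.~Kummer, \emph{Determinantal representations and B\'ezoutians}, Math. Z. 285 (2017).
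\bibitem{Kummer21} M.~Kummer, \emph{Spectral linear matrix inequalities}, Adv. Math. 384 (2021).
\bibitem{KN} M.~Kummer, T.~Netzer, \emph{The generalized Lax conjecture for strictly hyperbolic polynomials}, arXiv:2609.24542.
\bibitem{Lax} P.~D.~Lax, \emph{Differential equations, difference equations and matrix theory}, Comm. Pure Appl. Math. 11 (1958).
\bibitem{LPR} A.~Lewis, P.~Parrilo, M.~Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005).
\bibitem{Micchelli} C.~A.~Micchelli, \emph{A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation}, Rocky Mountain J. Math. 10 (1980).
\bibitem{Netzer} T.~Netzer, \emph{Clifford realizations of hyperbolic cubics}, arXiv:2609.12957.
\bibitem{NS} T.~Netzer, R.~Sanyal, \emph{Smooth hyperbolicity cones are spectrahedral shadows}, Math. Program. 153 (2015).
\bibitem{Nie} J.~Nie, \emph{Polynomial matrix inequality and semidefinite representation}, Math. Oper. Res. 36 (2011).
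\bibitem{OpenAI} OpenAI, \emph{A nonspectrahedral hyperbolicity cone}, preprint (2026), github.com/openai/math.
\bibitem{Quillen} D.~Quillen, \emph{On the representation of hermitian forms as sums of squares}, Invent. Math. 5 (1968).
\bibitem{Sra} S.~Sra, \emph{The generalized Lax conjecture holds for mixed determinants}, arXiv:2611.40757.
\end{thebibliography}
\end{document}
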